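# One inequality for the scaling limits of planar spanning trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aizenman, Burchard, Newman and Wilson proved that the uniform, minimal and Euclidean minimal spanning trees in the plane have subsequential scaling limits, and described the geometry of those limits. We give a short proof of both of their main theorems, for all three models. The proof rests on one inequality for the number of clusters of the tree that cross an annulus. For the uniform tree, this inequality follows by restarting a random walk once. For the two minimal trees, it follows from a common deterministic lemma. We use no boundary conditions or dual trees, and we do not assume the Aizenman–Burchard theorems.

## 1. Introduction

### 1.1 The theorem

Let $T=T_\delta$ be one of the following:

- **UST:** the uniform spanning tree of $\delta\mathbb Z^2$;
- **MST:** the minimal spanning tree of $\delta\mathbb Z^2$ for i.i.d. continuous edge weights, which we may take uniform on $[0,1]$;
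- **EST:** the minimal spanning tree of the complete graph on a Poisson process of intensity $\delta^{-2}$, with Euclidean lengths as weights.

Each is the infinite-volume limit of finite spanning trees, and is known to be almost surely a single tree [Pem, AM, Al95, Al96]. We draw its edges as segments, which do not cross, and regard $T$ as a subset of the plane.

We recall the framework of [ABNW]. Put $\langle x\rangle=(1+|x|^2)^{1/2}$, and give $\mathbb S=\mathbb R^2\cup\{\infty\}$ the chordal metric
$$\chi(x,y)=\frac{|x-y|}{\langle x\rangle\langle y\rangle},\qquad \chi(x,\infty)=\frac1{\langle x\rangle}.$$
An *immersed tree with $p$ endpoints* is a continuous map $f:\tau\to\mathbb S$, where $\tau$ is one of the finitely many trees with $p$ leaves and no vertex of degree two. Maps are identified up to monotone reparametrization and the collapsing of edges on which they are constant. These trees form a complete separable metric space $\mathcal S^{(p)}$, whose metric is built from uniform distance up to reparametrization.

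Let $\mathcal F_\delta^{(p)}\subset\mathcal S^{(p)}$ be the closure of the set of subtrees of $T$ spanned by $p$ of its points. (Allowing only vertices as endpoints gives the same limits, since the chordal lengths of the edges tend to zero.) Let $\mu_\delta$ be the law of $\mathcal F_\delta=(\mathcal F_\delta^{(p)})_{p\ge1}$, with the product of the Hausdorff topologies.

For a collection $\mathcal F=(\mathcal F^{(p)})_{p\geq 1}$ we use the following terms.

- A *branch* is an element of $\mathcal F^{(2)}$.
- A *point of non-uniqueness* is a point of $\mathbb R^2$ at which some nonconstant branch both starts and ends.
- A *branching point* is the centre of a tripod in $\mathcal F$ with three nonconstant legs.
- The *degree* of a tree $f$ at $x$ is $\sum_{\xi\in f^{-1}(x)}\deg_\tau\xi$, computed in a parametrization that is constant on no arc. Interior points of edges have degree two.

**Theorem** ([ABNW, Theorems 1.1 and 1.2]). *For each of the three models:*

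**(a)** *The family $\{\mu_\delta:0<\delta<1\}$ is tight.*

*There are constants $1<d_{\min}\le d_{\max}<2$ and $k_0<\infty$ such that, for every weak limit $\mu$ along a sequence $\delta_n\to0$, $\mu$-almost every $\mathcal F$ has the following properties.*

**(b)** *$\mathcal F$ contains a tree with any prescribed endpoints. It is quasilocal: the trees with endpoints in a given bounded set all lie in one bounded set. Thus it describes a single spanning tree of $\mathbb R^2$. It has a single route to infinity: for every $r$ there is $R$ such that no branch with both ends outside $B(0,R)$ meets $B(0,r)$.*

**(c)** *There are finite $\kappa_\alpha=\kappa_\alpha(\mathcal F)$ such that every branch has a parametrization $g:[0,1]\to\mathbb S$ with $\chi(g(s),g(t))\le\kappa_\alpha|s-t|^\alpha$ for all $0<\alpha<1/2$. In particular,*
$$|g(s)-g(t)|\le\kappa_\alpha\,(1+|g(s)|^2+|g(t)|^2)\,|s-t|^\alpha .$$

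**(d)** *Every nonconstant branch has Hausdorff dimension in $[d_{\min},d_{\max}]$. Hence it is not rectifiable, and has no Hölder parametrization of exponent greater than $1/d_{\min}$.*

**(e)** *The set $U$ of points of non-uniqueness satisfies $d_{\min}\le\dim(U\cap B)\le d_{\max}$ for every open disc $B$. In particular, $U$ is dense and has Lebesgue measure zero.*

**(f)** *Every tree in $\mathcal F$ has degree less than $k_0$ at every point of $\mathbb R^2$. The set of branching points is countable.*

### 1.2 Earlier work

The proof in [ABNW] compares four families of crossing exponents under different boundary conditions, using free–wired bracketing and factorization. It then treats the models separately: UST by Wilson's algorithm (see also [Ben]), MST by paths made of primal and dual percolation pieces, and EST by a further analysis of the Voronoi graph. Finally it invokes the regularity and roughness theorems of Aizenman and Burchard [AB].

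Later work goes much further for individual models, with more machinery. For UST, Schramm [Sch] determined the topology of the limits, and Lawler, Schramm and Werner [LSW] proved convergence and conformal invariance. Garban, Pete and Schramm [GPS] proved convergence and sharper geometric bounds for a version of MST on the triangular lattice. They refer to [ABNW] for subsequential limits on $\mathbb Z^2$. We know of no other proof of the whole theorem, or of its EST case.

### 1.3 What is new

The theorem is that of [ABNW]; the contribution here is the proof.

A *ring* is a set $A(x,r)=\{y:r\le|y-x|\le8r\}$. A connected set *crosses* an annulus if it meets both boundary circles. The *clusters* of a ring $A$ are the components of $T\cap A$. Let $N(A)$ be the number of clusters that cross $A$.

**Proposition.** *For each model there are $\rho\in(\frac12,1)$ and $r_0<\infty$ such that*
$$\mathbb P\big(N(A_1)>k_1,\dots,N(A_q)>k_q\big)\le\rho^{\,k_1+\dots+k_q}\tag{1}$$
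*for all disjoint rings $A_i$ with inner radii at least $r_0\delta$ and all integers $k_i\ge0$. Moreover, $\mathbb E N(A)$ is bounded uniformly over all rings and all $\delta$.*

Sections 2 and 3 prove the Proposition, and Sections 4–6 deduce the Theorem. The main simplifications are these.

1. Counting clusters instead of paths lets us work with the whole-plane tree throughout.
2. For UST, restarting the Aldous–Broder walk lowers $N(A)$ by at most one. This gives the geometric tail and the decoupling of different rings at the same time.
3. MST and EST are treated together, with no Voronoi graph and no error terms for long edges.
4. Tightness and Hölder continuity need only the bound on $\mathbb EN(A)$.
5. Roughness needs no second probabilistic criterion. The same lemma gives the lower bound in (e), with a topological fact about the sphere replacing the dual tree.

Several ideas are borrowed. Random walk loops, and the use of the RSW and BK inequalities, appear in [ABNW]. A related use of loops within Wilson's algorithm is in [BDW]. The parametrization in Section 4 and the "few straight scales" scheme in Section 6 come from [AB]. That scheme was extended from curves to connected sets in [BBCS], under a hypothesis like (1) with all $k_i=1$. We shorten it by using level sets of a chain distance. The count of branching points is the argument of [BuK], as in [ABNW]. All of these steps are proved below.

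### 1.4 Standard results used

Besides textbook facts about weak convergence and Hausdorff dimension, we use the following.

**Aldous–Broder algorithm** [Ald, Bro]. Run simple random walk on $\mathbb Z^2$ from any vertex. Join every other vertex to its *parent*, the vertex from which it is first entered. The result is UST. (The statement for finite graphs passes to $\mathbb Z^2$ by recurrence.)

**RSW estimate** [Ru, SW, Roy, Al96]; see also [ATT, Theorem 1.1]. Let $O$ be either the union of the vertices and open edges of bond percolation on $\mathbb Z^2$ with parameter $1/2$, or the union of the closed discs of critical radius around a unit Poisson process. Fix $a>1$. For large $r$, each of $O$ and $\mathbb R^2\setminus O$ contains a circuit around $x$ in $\{r<|y-x|<ar\}$ with probability at least $c(a)>0$.

**BK inequality** [BK]. If $G$ is a monotone event of finitely many independent bits, then the probability that $G$ has $k$ disjoint witness sets is at most $\mathbb P(G)^k$.

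**Topology** (see [Kur]). A *continuum* is a compact connected set.

- **(T1)** If a compact subset of a topological rectangle does not connect two opposite sides, its complement contains a path joining the other two sides.
- **(T2)** If $h$ is a continuous real function on a continuum $K$ and $[s,t]\subset h(K)$, then some subcontinuum has image exactly $[s,t]$. This is a form of the cut-wire theorem.
- **(T3)** If the sphere is the union of two continua, their intersection is connected.

Throughout, $B(x,r)$ and $\bar B(x,r)$ are open and closed Euclidean discs, and $c,C$ are positive constants. In Sections 2 and 3 we scale so that $\delta=1$, and take $r_0$ large.

## 2. The uniform tree

We prove (1) by induction on $k_1+\dots+k_q$. It is trivial when the sum is zero, so suppose $k_1\ge1$, and write $A=A_1=A(x,r)$.

Generate $T$ by a walk $\xi$ started within distance $1$ of the circle $|y-x|=4r$. Let $\sigma$ be its exit time from $\{2r<|y-x|<7r\}$, and let $V=\{\xi_0,\dots,\xi_\sigma\}$. Let $E$ be the event that the walk traces a circuit around $x$ by time $\sigma$. By Donsker's theorem, $\mathbb P(E)\ge c$ for $r\ge r_0$.

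Let $T'$ be the tree generated by the restarted walk $(\xi_{\sigma+t})_{t\ge0}$, and let $N'$ count its crossing clusters. The law of the generated tree does not depend on the starting point. So, by the strong Markov property, $T'$ is a UST independent of $E$.

A vertex outside $V$ has the same parent in both trees. Hence:

- each edge of $T\setminus T'$ joins a vertex of $V$ to its $T$-parent, which is also in $V$;
- each edge of $T'\setminus T$ joins a vertex of $V$ to its $T'$-parent.

All these edges lie in $A$, so $N(A_i)=N'(A_i)$ for $i\ge2$. The $T$-parent edges of $V$ connect $V$ inside $A$. Thus $V$ and all the edges of $T\setminus T'$ lie in a single cluster $K_0$ of $T\cap A$. On $E$, every crossing cluster meets $V$, so $N(A)\le1$.

We claim that, whether or not $E$ occurs,
$$N(A)\le N'(A)+1 .$$
Every cluster other than $K_0$ is contained in $T'$. It therefore suffices to show that two such clusters $K_1\ne K_2$ cannot be joined by an arc in $T'\cap A$.

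Suppose they are, and choose the arc to meet $K_1\cup K_2$ only at its ends. It cannot leave $K_1$ along an edge of $T$, so its first edge belongs to $T'\setminus T$. Since $K_1\cap V=\emptyset$, this step goes from parent to child in $T'$. For the same reason, its last step goes from child to parent. No simple path in a rooted tree does both, and the claim follows.

The event in (1) is therefore contained in
$$E^c\cap\{N'(A_1)>k_1-1,\ N'(A_2)>k_2,\dots,N'(A_q)>k_q\}.$$
Independence and induction give (1) for any $\rho\ge1-c$. ∎

## 3. The two minimal trees

Almost surely all weights are distinct. We use minimality only through the **cycle rule**: *the heaviest edge of a cycle is not in $T$.*

For MST, put $\theta=1$ and call an edge *open* if its weight is at most $1/2$. For EST, let $\theta/2$ be the critical radius and call an edge *open* if its length is at most $\theta$. In both cases, let $O$ be the corresponding set in the RSW estimate. Take $r_0\ge20\theta$.

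**Lemma 1.**

(i) *If two vertices lie in one component of $O$, the path of $T$ between them is open.*

(ii) *If $u\in O$ lies on an edge of $T$, the nearer endpoint of that edge is within $\theta/2$ of $u$ and in the same component of $O$.*

(iii) *For any $z$ and $t$, at most $15$ edges of $T$ meet $\bar B(z,t)$ and have both endpoints outside $\bar B(z,2t)$.*

*Proof.* (i) The two vertices are joined by an open path, so it suffices to consider an open edge $vw\notin T$. It forms a cycle with the tree path from $v$ to $w$, and it must be the heaviest edge of that cycle.

(ii) This is clear on the lattice. For EST, the cycle rule shows that the closed disc having a tree edge as diameter contains no other vertex. So the nearer endpoint is a nearest vertex to $u$.

(iii) Such an edge is longer than $2t$. On the lattice this forces $t<1/2$, and then at most four edges meet the disc.

For EST, let such an edge $ab$ meet $\bar B(z,t)$ at $u$. Then
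$$|a-z|\le|a-u|+t<|a-u|+|u-b|=|a-b|,$$
and likewise $|b-z|<|a-b|$. Divide the plane into six half-open sectors of angle $60^\circ$ at $z$. Two points in one sector are closer to each other than the farther of them is to $z$. So $a$ and $b$ lie in different sectors.

Suppose another such edge $a'b'$ has $a'$ in the sector of $a$ and $b'$ in the sector of $b$. Then the longer of $ab$ and $a'b'$ is the heaviest edge of the cycle $abb'a'$ (a triangle if they share an endpoint). This contradicts the cycle rule. Hence there are at most $\binom62=15$ such edges. ∎

Fix a ring $A=A(x,r)$ with $r\ge r_0$, and write $S[a,b]=\{y:ar\le|y-x|\le br\}$. Define:

- $X$ and $X'$, the maximal numbers of vertex-disjoint open paths crossing $S[2,3]$ and $S[6,7]$ respectively;
- $Y$, the maximal number of curves in $S[4,5]\setminus O$ that cross $S[4,5]$ and are at mutual distance more than $3\theta$.

Each variable depends only on the configuration within distance $\theta$ of its annulus. So the three are independent, and are determined inside $A$.

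**Lemma 2.** $N(A)\le1+X+X'+400\,Y$.

*Proof.* Call a crossing cluster *wet* if it contains an open path crossing $S[2,3]$ or $S[6,7]$, and *dry* otherwise. There are at most $X+X'$ wet clusters.

Let $v\in S[3,6]$ be a vertex of a dry cluster $K$. An open path of $T$ starting at $v$ cannot reach the boundary of $S[2,7]$, since $K$ would then be wet. By Lemma 1(i),
$$K\text{ contains every vertex in the component of }O\text{ containing }v.\tag{2}$$

It follows that *fewer than $200$ dry clusters meet a disc $\bar B(z,3\theta)$ with $z\in S[4,5]$.* Indeed, by (2), vertices of different dry clusters in $\bar B(z,6\theta)$ are at distance at least $\theta$. Comparing areas, at most $13^2$ dry clusters have such a vertex. By Lemma 1(iii), at most $15$ others meet $\bar B(z,3\theta)$.

Suppose there are $n\ge2$ dry clusters. In each, choose an arc that crosses $S[3.5,5.5]$ and meets its boundary only at its ends. These arcs cut that annulus into topological rectangles $Q_1,\dots,Q_n$, numbered cyclically. By Lemma 1(ii) and (2), no component of $O$ meets two of the arcs. So by (T1), each $Q_i$ contains a curve $\gamma_i\subset S[4,5]\setminus O$ that crosses $S[4,5]$.

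Suppose a segment of length at most $3\theta$ joins $\gamma_i$ to $\gamma_j$. It stays in $S[3.5,5.5]$, so it meets all the chosen arcs between $Q_i$ and $Q_j$ in one of the two cyclic directions. Hence the cyclic distance from $i$ to $j$ is less than $200$. Taking every 200th curve gives
$$Y\ge\max(1,\lfloor n/200\rfloor)\ge n/400 .$$
So in all cases there are at most $1+400Y$ dry clusters. ∎

**Lemma 3.** *Each of $X,X',Y$ is at least $k$ with probability at most $(1-c)^k$.*

*Proof.* For $k=1$ this is the RSW estimate. On the lattice, BK gives the general case.

For EST, tile the plane by squares of side $\eta$, and record which of the squares meeting $A$ are empty. Let $G_\eta$ be the increasing event that some set of nonempty squares forces $X\ge1$, wherever the points in those squares lie. Almost surely, open crossings survive small displacements of their vertices. So if $X\ge k$, then $G_\eta$ has $k$ disjoint witnesses for all small $\eta$. BK and Fatou's lemma give $\mathbb P(X\ge k)\le\mathbb P(X\ge1)^k$. The same applies to $X'$.

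For $Y$, use the decreasing event that some set of empty squares forces $Y\ge1$. A curve avoiding $O$ is at distance more than $\theta/2$ from the vertex set. So for small $\eta$, the squares within $\theta/2$ of it form a witness. Curves more than $3\theta$ apart give disjoint witnesses. ∎

*Proof of (1) for MST and EST.* Put $M=400(X+X'+Y)$. Lemma 3 and independence show that $\mathbb P(M\ge1)\le1-c^3$ and that $M$ has an exponential tail, uniformly in $A$. Hence there is $\rho<1$ with $\mathbb P(M\ge k)\le\rho^k$ for all $k\ge0$. By Lemma 2, $N(A)>k$ implies $M\ge k$. The variables $M$ of disjoint rings are independent, so (1) follows. ∎

*The bound on $\mathbb EN(A)$, for all three models.* For $r\ge r_0$ it follows from (1). For $r<r_0$, note that $N(A(x,r))$ is at most twice the number of edges of $T$ meeting $\bar B(x,r_0)$. On the lattice this number is bounded. For EST, the cycle rule bounds all degrees by $6$. By Lemma 1(iii), the number of such edges is then at most $15$ plus six times the number of vertices in $\bar B(x,2r_0)$. This completes the proof of the Proposition. ∎

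## 4. Tightness and Hölder continuity

**Lemma 4.** *If $k\geq 1$ disjoint arcs of $T$ each cross all of the disjoint rings $A_1,\dots,A_q$, then*
$$\sum_{i=1}^q\big(N(A_i)-1\big)\ge(q-1)(k-1).$$

*Proof.* Form the intersection graph of the $k$ arcs and the crossing clusters of all the rings. It is bipartite, with $k+\sum_iN(A_i)$ vertices and at least $qk$ edges. A shortest cycle in it would be a cyclic chain of at least four subtrees of $T$ in which only consecutive ones meet. That would produce a loop in $T$. So the graph is a forest, and $qk\le k+\sum_iN(A_i)-1$. ∎

Let $D(\varepsilon)$ be the maximal number of disjoint arcs of $T$ with chordal diameter at least $\varepsilon$.

**Lemma 5.** $\mathbb ED(\varepsilon)\le C\varepsilon^{-2}$ *for all $\delta$ and all $0<\varepsilon\le1$.*

*Proof.* Take a chordal $(\varepsilon/1000)$-net of $\{z:\chi(z,\infty)\ge\varepsilon/2\}$ with $O(\varepsilon^{-2})$ points. If $z$ is in the net and $\chi(y,z)\le\varepsilon/4$, then $\chi(y,\infty)/\chi(z,\infty)\in[\frac12,\frac32]$. Therefore
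$$\tfrac23\langle z\rangle^2\chi(y,z)\le|y-z|\le2\langle z\rangle^2\chi(y,z).$$

An arc of diameter at least $\varepsilon$ passes within $\varepsilon/1000$ of some net point $z$. It also contains a point at chordal distance exactly $\varepsilon/4$ from $z$. So it crosses both $A(z,r)$ and $A(z,9r)$, where $r=\varepsilon\langle z\rangle^2/500$. By Lemma 4, at most $N(A(z,r))+N(A(z,9r))$ disjoint arcs do this. Sum over the net and take expectations. ∎

Thus the random variable
$$W=\sum_{j\ge1}j^{-2}4^{-j}D(2^{-j})$$
has mean bounded uniformly in $\delta$.

**Lemma 6.** *Every arc of $T$ has a parametrization $g$ on $[0,1]$ such that*
$$\chi(g(s),g(t))\le C_\alpha\,(W|s-t|)^\alpha\qquad\text{for all }0<\alpha<1/2.\tag{3}$$

*Proof.* For each $j\ge1$, cut the arc into consecutive *full pieces* of chordal diameter $2^{-j}$ and a remainder of smaller diameter. Alternate pieces are disjoint, so there are at most $2D(2^{-j})$ full pieces. Spread mass $j^{-2}4^{-j}$ over each full piece in proportion to length, and sum over $j$.

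The resulting measure has no atoms and has total mass at most $2W$. A subarc of diameter more than $2^{1-j}$ contains a full piece of level $j$. Parametrize the arc proportionally to this measure. Then
$$\chi(g(s),g(t))>2^{1-j}\quad\Longrightarrow\quad 2W|s-t|\ge j^{-2}4^{-j}.$$
Taking the least such $j$ gives (3). ∎

*Proof of (a).* On the event $\{W\le w\}$, parametrize each edge of each immersed subtree as in (3). By Arzelà–Ascoli, $\mathcal F_\delta^{(p)}$ then lies in a compact subset of $\mathcal S^{(p)}$ that depends only on $p$ and $w$. The closed subsets of a compact metric space form a compact space. So on this event $\mathcal F_\delta$ lies in a fixed product of compact sets. Finally, $\mathbb P(W>w)\le C/w$. ∎

## 5. The limit

Let $\mu_{\delta_n}\to\mu$, and write $T_n,N_n,D_n,W_n$ for the objects at mesh $\delta_n$. From now on, **all rings have rational centres and radii**.

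The variables $W_n$ and $N_n(A)$ are tight. After passing to a subsequence, Skorokhod's theorem lets us couple the trees so that, almost surely:

- $\mathcal F_{\delta_n}\to\mathcal F$, and the vertex sets become dense in $\mathbb S$;
- $W_n$ is bounded;
- for every ring $A$, the sequence $N_n(A)$ is eventually constant.

Now write $N(A)$ for this eventual value. Then **(1) holds for all disjoint rings**, with no restriction on their radii.

By Lemma 6 and Arzelà–Ascoli, every sequence of subtrees of the $T_n$ with $p$ endpoints has a subsequence with the following property. Its members have parametrizations $f_n:\tau\to T_n$ on a common tree $\tau$, which have connected fibres, satisfy (3) on each edge, and converge uniformly. By Hausdorff convergence, the limits obtained in this way are exactly the elements of $\mathcal F^{(p)}$.

This proves **(c)**. It also shows that $\mathcal F$ contains a tree with any prescribed endpoints. In the same way, $\mathcal F$ inherits the consistency properties required in [ABNW]: it contains the subtrees of its trees, and any two of its trees lie in a common one with no further endpoints.

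The ring $A$ divides the rest of the sphere into two *sides*: its open hole and its exterior.

**Lemma 7.** *If a branch visits one side of $A$, then the other, and then the first again, then $N(A)\ge2$.*

*Proof.* For large $n$, the approximating arc of $T_n$ does the same. It therefore contains two crossings of $A$ separated by a point outside $A$. Since $T_n$ is a tree, these crossings lie in different clusters. ∎

*Proof of (b).* By (1), almost surely infinitely many of the rings $A(0,9^j)$ have $N\le1$. For such a ring, a branch with both ends on one side never visits the other side. Since every tree is the union of the branches between its endpoints, this gives both quasilocality and the single route to infinity. ∎

Let $Z_R$ be the set of $x\in\mathbb R^2$ such that $N(A)\ge2$ for every ring $A\subset B(x,R)$ whose hole contains $x$. These sets grow as $R$ decreases. By Lemma 7, $x\in Z_R$ in each of the following cases:

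- **(Z1)** $x$ lies on a branch whose two ends are outside $B(x,R)$;
- **(Z2)** some branch from $x$ to $x$ leaves $B(x,R)$.

*Upper bounds in (d) and (e).* Fix a rational $R>0$ and a square $\Lambda$. For $q\ge1$, put $r=9^{-q}R$ and cover $\Lambda$ by $O(81^q)$ discs $B(z,r)$ with rational centres. If $x\in B(z,r)$, then the disjoint rings
$$A(z,9^jr),\qquad0\le j<q,\tag{4}$$
lie in $B(x,R)$ and have $x$ in their holes. By (1), the expected number of discs meeting $Z_R$ is $O(81^q\rho^q)$. Taking countably many $R$ and $\Lambda$, we get, almost surely,
$$\dim\bigcup_{R>0}Z_R\le d_{\max}:=2-\frac{\log(1/\rho)}{\log9}<2 .$$
By (Z2) this union contains $U$. By (Z1) it contains every branch, apart from its ends and $\infty$. ∎

*Proof of (f): degrees.* Suppose a tree $f:\tau\to\mathbb S$ in $\mathcal F$ has degree at least $k$ at $x\in\Lambda$. Follow $\tau$ for a short way in $k$ of the directions leaving $f^{-1}(x)$. For some rational $R>0$, the images of all $k$ arcs leave $B(x,R)$.

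Fix $q$, and choose $z$ as above with $x\in B(z,r)$. From each arc, discard an initial piece on which $f$ is nonconstant but stays in $B(z,r)$. Any two of the remaining arcs are separated in $\tau$ by an arc on which $f$ is nonconstant. The same is true of the approximations $f_n$ for large $n$. Since $f_n$ has connected fibres, it maps the $k$ arcs to disjoint arcs of $T_n$, each crossing all the rings (4).

By Lemma 4, the numbers $N-1$ of these rings sum to at least $s=(q-1)(k-1)$. By (1), the probability that this happens for some $z$ is at most
$$C\,81^q\sum_{k_1+\dots+k_q=s}\rho^{\,s}\ \le\ C\,81^q\,\rho^{\,s/2}\,(1-\sqrt\rho)^{-q}.$$
This tends to zero as $q\to\infty$ when $k=k_0$ is large enough, depending only on $\rho$. Take a countable union over $R$ and $\Lambda$. ∎

*Proof of (f): branching points.* Fix $\varepsilon=2^{-j}$. Suppose $k$ distinct points are centres of tripods in $\mathcal F$ whose legs have chordal diameter more than $\varepsilon$. Then some $T_n$ has $k$ distinct points such that removing any one of them leaves at least three *large* components, meaning components that contain an arc of diameter at least $\varepsilon$.

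Root $T_n$ elsewhere. For each of the $k$ points, choose two large components that avoid the root. Any two of these $2k$ sets are nested or disjoint. If one strictly contains another, it also contains the other's partner. So in the forest given by inclusion, every non-minimal set has at least two children. Hence at least $k$ of the sets are minimal, and these are disjoint. It follows that
$$k\le D_n(2^{-j})\le j^24^j\sup_nW_n<\infty .$$
Taking the union over $j$ shows that the set of branching points is countable. ∎

## 6. Lower bounds on dimension

**Lemma 8.** *There is $d_{\min}>1$, depending only on $\rho$, such that almost surely, for every $R>0$, every continuum $K\subset Z_R$ with more than one point has $\dim K\ge d_{\min}$.*

*Proof.* Let $m$ be a large perfect square, to be chosen below. Put $\lambda=m+\frac13$ and $w=m^{-1/2}$.

A *piece of size $\ell$* is a continuum $P$ with marked points $a,b\in P$ such that $|a-b|=\ell$ and $P\subset\bar B(a,\ell)$. Any continuum of diameter at least $\ell$ contains such a piece, by (T2) applied to the distance from a suitable point $a$.

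**Step 1: splitting a piece.** For $y\in P$, let $h(y)$ be the infimum of the lengths of polygonal lines from $a$ to $y$ with corners in $P$ and sides at most $\ell/m$. It is finite because $P$ is connected. We have $h(a)=0$, $h(b)\ge\ell$, and
$$|h(y)-h(y')|\le|y-y'|\qquad\text{whenever }|y-y'|\le\ell/m.\tag{5}$$
Call $P$ *straight* if $h(b)<(1+1/m)\ell$.

For $i=0,\dots,m-1$, and also for $i=m$ if $P$ is not straight, (T2) gives a subcontinuum whose image under $h$ is
$$[\,i\ell/m,\ i\ell/m+\ell/\lambda\,].$$
By (5), it has diameter at least $\ell/\lambda$, so it contains a piece of size $\ell/\lambda$. Call these pieces the *children* of $P$. There are $m$ of them if $P$ is straight and $m+1$ otherwise. By (5) again, their mutual distances are at least $(1/m-1/\lambda)\ell$.

If $P$ is straight, then *every point of the segment $[a,b]$ is within $w\ell$ of $P$.* Indeed, a polygonal line from $a$ to $b$ of length less than $(1+1/m)\ell$ lies in an ellipse with foci $a,b$ and semi-minor axis at most $\frac{\sqrt3}{2}w\ell$. It meets every line perpendicular to $[a,b]$ through a point of $[a,b]$, and each of its points is within $\ell/(2m)$ of $P$. This proves the assertion for $m\ge16$.

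**Step 2: straight scales are rare.** Fix a rational $R>0$ and a square $\Lambda$, and put $\ell_j=R\lambda^{-j}$. Call $x$ *flat at scale $j$* if $\bar B(x,2\ell_j)$ contains a segment of length $\ell_j$ all of whose points are within $w\ell_j$ of $Z_R$. We claim that almost surely, for all large $n$,
$$\text{every }x\in\Lambda\text{ is flat at fewer than }n/2\text{ of the scales }0,\dots,n-1.\tag{6}$$

Suppose $x\in\Lambda$ is flat at a set $J$ of at least $n/2$ of these scales. Round $x$ to a nearest point $z\in\ell_n\mathbb Z^2$. For each $j\in J$, round the ends of the corresponding segment to $w\ell_j\mathbb Z^2$. For large $m$, the rounded segment $I_j$ lies in $B(z,3\ell_j)$ and has length at least $0.9\,\ell_j$. Each of its points is at distance less than $2w\ell_j$ from $Z_R$. Given $z$, there are at most $Cw^{-4}=Cm^2$ possibilities for $I_j$.

The segment $I_j$ has a subsegment of length $\ell_j/5$ outside $B(z,\ell_j/4)$. By a rule depending only on $z$ and $I_j$, choose at least $c\sqrt m$ disjoint rings of inner radius $2w\ell_j$ centred on this subsegment. For large $m$, they lie in
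$$B(z,4\ell_j)\setminus B(z,\ell_j/8),$$
and these regions are disjoint for different $j$. Each ring has a point $y\in Z_R$ in its hole and lies in $B(y,18w\ell_j)\subset B(y,R)$. So all these disjoint rings have $N\ge2$.

Apply (1), and sum over $z$, $J$ and the segments $I_j$. For large $m$, the probability that (6) fails is at most
$$C_{\Lambda,R}\,\lambda^{2n}\,2^n\big(Cm^2\rho^{\,c\sqrt m}\big)^{n/2},$$
where $c$ and $C$ are absolute constants. Fix $m$, depending only on $\rho$, so large that this is summable in $n$. The claim follows from the Borel–Cantelli lemma, simultaneously for all rational $R$ and all squares $\Lambda$ with integer corners.

**Step 3: mass distribution.** By decreasing $R$ and shrinking $K$, we may assume that $R$ is rational and that $K$ is a piece of size $R$ in such a square $\Lambda$. Split $K$ repeatedly as in Step 1. Give $K$ mass one, and divide the mass of each piece equally among its children. This defines a probability measure on $K$.

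Every point of a straight piece of generation $j$ is flat at scale $j$. By (6), for large $n$, each piece of generation $n$ has fewer than $n/2$ straight ancestors. Its mass is therefore at most
$$\big(m(m+1)\big)^{-n/2}=\lambda^{-nd_{\min}},\qquad d_{\min}:=\frac{\log\big(m(m+1)\big)}{2\log\lambda}.$$
We have $d_{\min}>1$ because $(m+\frac13)^2<m(m+1)$.

Distinct pieces of generation $n$ are at distance at least $c'\lambda^{-n}$, where $c'=c'(m,R)>0$. So a set of diameter less than $c'\lambda^{-n}$ has mass at most $\lambda^{-nd_{\min}}$. The mass distribution principle gives $\dim K\ge d_{\min}$. ∎

*Lower bound in (d).* A nonconstant branch has a nonconstant subpath that avoids its two ends and $\infty$. By (Z1), the image of this subpath lies in some $Z_R$. Apply Lemma 8. ∎

*Lower bound in (e).* Let $B$ be an open disc. Take a branch joining two distinct points $a,b\in B$, and a point $o\in B\setminus\{a,b\}$ on it. Approximate the branch by arcs of $T_n$ from $a_n$ through $o_n$ to $b_n$. Split $T_n$ into two subtrees $T_n'\ni a_n$ and $T_n''\ni b_n$ that have only $o_n$ in common.

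Along a subsequence, their closures converge in the Hausdorff metric to continua $K'\ni a$ and $K''\ni b$, whose union is $\mathbb S$. By (T3), $K=K'\cap K''$ is a continuum containing $o$. It is not the single point $o$, since otherwise $K'\setminus\{o\}$ and $K''\setminus\{o\}$ would disconnect the punctured sphere.

Each $x\in K$ is a limit of points of $T_n'$, and also of points of $T_n''$. The arcs of $T_n$ between these points pass through $o_n$. Hence $\mathcal F$ has a branch from $x$ to $x$ through $o$.

By (T2) applied to $\chi(\cdot,o)$, the set $K$ contains a continuum in $B\setminus\{o\}$ with more than one point. This continuum lies in $U$, and by (Z2) it lies in some $Z_R$. Lemma 8 gives $\dim(U\cap B)\ge d_{\min}$. This completes the proof of the Theorem. ∎
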